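\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\init}{in}

\title[The tropical Schottky locus in genus four]{Tropicalized theta relations cut out the tropical Schottky locus in genus four}
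\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Schottky locus} and the \emph{tropical Schottky locus} parameterize Jacobians of curves and of metric graphs. In genus four the first is defined by one relation among theta constants, but the standard presentations of that relation tropicalize to a set which is larger than the second. In this paper we give explicit equations for the Schottky locus whose tropicalizations cut out exactly the tropical Schottky locus in genus four. Up to symmetry there are two of them, of degrees $24$ and $48$ in the sixteen second order theta constants. This solves a problem of Mandelshtam, which grew out of a question of Chua, Kummer and Sturmfels. We also explain how the equations distinguish cographic matroids from the matroid of $K_5$: the obstruction is a factor of two in a count of shortest lattice vectors.
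\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Schottky locus} is the set of period matrices of compact Riemann surfaces of genus $g$. The first genus in which it is not dense is $g=4$. There its closure is the zero set of a polynomial in theta constants found by Schottky, as was proved by Igusa \cite{Igusa} and Freitag \cite{Freitag}. The \emph{tropical Schottky locus} is the set of period matrices of metric graphs \cite{MZ}. Brannetti, Melo and Viviani \cite{BMV} described it in every genus as a union of cones of quadratic forms, indexed by the cographic matroids.

Theta constants have tropical counterparts. To a positive definite form $Q$ on $\Z^4$ one attaches the vector $T(Q)\in\R^{16}$ recording the minimum of $Q$ on each class modulo $2$. One can therefore tropicalize a classical equation and ask which forms $Q$ satisfy it. Chua, Kummer and Sturmfels \cite{CKS} did so for presentations of Schottky's relation, and asked about recovering the tropical Schottky locus from classical equations \cite[Question 4.10]{CKS}.

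Mandelshtam \cite{Man} recently showed that these presentations cut out the \emph{matroidal locus}, the union of the cones of all regular matroids. That locus contains the ten-dimensional cone of the complete graph $K_5$, whereas tropical Jacobians depend on only nine parameters. She pointed out that the missing conditions should come from other polynomials in the ideal of the Schottky locus in $\mathbb{P}^{15}$. She posed the problem of finding such polynomials explicitly, and of understanding why they detect cographic matroids. Our main result solves this problem; see Theorem~\ref{thm:main}.

\begin{theorem*}
There are explicit polynomials $D$ and $P$ in the second order theta constants, of degrees $24$ and $48$, which vanish on all Jacobians of genus four and have the following property. A positive definite form $Q$ on $\Z^4$ is a tropical Jacobian if and only if $T(Q)$ lies on the tropical hypersurfaces of all translates of $D$ and $P$ under $GL_4(\Z/2)$. It suffices to use $35$ translates of $D$ and $168$ translates of $P$.
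\end{theorem*}

The translates of $D$ exclude the forms outside the matroidal locus, and so do the same job as the presentations in \cite{CKS,Man}. The new information is in $P$. The following result appears as Theorem~\ref{thm:K5}.

\begin{theorem*}
There is a single term of $P$ which is the initial form of $P$ at $T(Q)$ for every $Q$ in the interior of the cone of $K_5$.
\end{theorem*}

We build $P$ out of four equations whose initial forms on this cone are binomials. None of the four excludes any point of the open cone by itself. However, three of them force a certain ratio of monomials to equal $2$, and the fourth forces the same ratio to equal $4$. When an edge of $K_5$ is deleted, one class modulo $2$ acquires twice as many shortest vectors, and this supplies the missing factor (Example~\ref{ex:why}).

The classical ingredients are Riemann's theta formula and the Schottky--Jung relations \cite{FR}. The derivation of Schottky's relation from them is standard; see \cite{FGS} for an account and for its extension to higher genus. Our results concern genus four only, and we leave the corresponding problem in higher genus open.

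The paper is organized as follows. Section~\ref{sec:background} recalls classical and tropical theta constants. In Section~\ref{sec:equations} we define $D$ and $P$, and show that they vanish on Jacobians. In Section~\ref{sec:necessary} we check that tropical Jacobians satisfy every tropicalized equation. We compute the initial form of $D$ in Section~\ref{sec:D4}, and that of $P$ in Section~\ref{sec:K5}, where we finish the proof. An appendix (Section~\ref{app}) collects what we need about Riemann's formula and about quadratic forms in four variables.

\section{Theta constants and tropical Jacobians}\label{sec:background}

Throughout, $V=(\Z/2)^4$ and $\ii=\sqrt{-1}$.

\subsection{Classical theta constants}
Let $\tau$ be a complex symmetric $g\times g$ matrix with positive definite imaginary part. For $w,v\in\{0,1\}^g$, the \emph{theta constants} and the \emph{second order theta constants} are
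\[
\theta[w,v](\tau)=\sum_{y\equiv w}\exp\Big(\frac{\pi\ii}{4}\,y^T\tau y+\frac{\pi\ii}{2}\,v\cdot y\Big),
\qquad
\Theta_w(\tau)=\sum_{y\equiv w}\exp\Big(\frac{\pi\ii}{2}\,y^T\tau y\Big).
\]
Both sums run over the $y\in\Z^g$ congruent to $w$ modulo $2$. We regard $w$ as a vector over $\Z/2$, and $v$ as a linear functional on such vectors.

Now take $g=4$, and introduce variables $X_w$ for $w\in V$. For $v(w)=0$ let
\[
h_{w,v}=\sum_{z\in V}(-1)^{v(z)}X_zX_{z+w}.
\]
The substitution $(y,y')\mapsto(\frac{y+y'}2,\frac{y-y'}2)$ in the series for $\theta[w,v]^2$ gives the \emph{addition formula}
\begin{equation}\label{eq:addition}
\theta[w,v](\tau)^2=h_{w,v}(\Theta(\tau)).
\end{equation}

\begin{definition}
The \emph{Schottky ideal} $\I\subset\C[X_w: w\in V]$ is generated by the homogeneous polynomials which vanish at $\Theta(\tau)$ whenever $\tau$ is a period matrix of a compact Riemann surface of genus four, in any symplectic basis.
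\end{definition}

If $\tau$ is a period matrix and $A\in GL_4(\Z)$, then $A^T\tau A$ is also a period matrix, and $\Theta_w(A^T\tau A)=\Theta_{Aw}(\tau)$. Hence $\I$ is invariant under $GL(V)$, acting by permuting the variables.

\subsection{Tropical theta constants}
\begin{definition}
Let $\Gamma$ be a connected graph with first Betti number four and edge lengths $\ell_e>0$. Orient its edges, and consider the form $y\mapsto\sum_e\ell_ey_e^2$ on $H_1(\Gamma,\Z)$. A form on $\Z^4$ is a \emph{tropical Jacobian} if it arises in this way from some identification $\Z^4\cong H_1(\Gamma,\Z)$. The set of tropical Jacobians is the \emph{tropical Schottky locus}.
\end{definition}

\begin{definition}
The \emph{tropical theta constants} of a positive definite form $Q$ on $\Z^4$ are
\[
T_w=T_w(Q)=\min\{Q(y): y\equiv w \bmod 2\},\qquad w\in V.
\]
A class $w\ne0$ is \emph{strict} if the minimum is attained by only one pair $\pm y$.
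\end{definition}

Up to sign and scale these are the tropical theta constants of \cite{CKS}. They are the \emph{vonorms} of Conway and Sloane \cite{CS}.

Give the variable $X_w$ the weight $T_w$. For a nonzero polynomial $f$, let $\wt(f)$ be the smallest weight of a term of $f$. The \emph{initial form} $\init(f)$ is the sum of the terms of that weight. The vector $T$ lies on the \emph{tropical hypersurface} $\Trop(f)$ if $\init(f)$ has at least two terms. Weights add and initial forms multiply under products.

\begin{lemma}\label{lem:h}
Suppose $v(w)=0$. Then $\wt(h_{w,v})\ge T_w$. If $w$ is strict, then $\init(h_{w,v})=2X_0X_w$.
\end{lemma}
\begin{proof}
Let $y$ and $y'$ be shortest vectors in the classes $z$ and $z+w$. Both $y+y'$ and $y-y'$ lie in the class $w$, and the average of their norms is $T_z+T_{z+w}$. So $T_z+T_{z+w}\ge T_w$. If equality holds, then $y+y'$ and $y-y'$ are both shortest. For strict $w$ this forces $y=0$ or $y'=0$, that is, $z\in\{0,w\}$.
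\end{proof}

\section{Equations for the Schottky locus}\label{sec:equations}

In this section we write down our equations, state the main theorem, and prove that the equations lie in $\I$.

\subsection{Ten polynomials of degree eight}
Fix a two-dimensional subspace $U\subset V$, and number its cosets $C_0=U,C_1,C_2,C_3$. The functionals vanishing on $U$ are $v_0=0$ and $v_1,v_2,v_3$, where $v_i$ also vanishes on $C_i$. In what follows $\{i,j,k\}=\{1,2,3\}$. Whenever $v$ vanishes on $U$ and on the coset $C_r$, put
\[
H_{r,v}=\prod_{w\in C_r}h_{w,v}.
\]

\begin{definition}\label{def:ten}
For $i=1,2,3$ we set
\begin{align*}
s_0&=\tfrac14(H_{0,v_0}+H_{0,v_1}+H_{0,v_2}+H_{0,v_3}), &
s_i&=\tfrac18(H_{i,v_0}+H_{i,v_i}),\\
t_i&=\tfrac18(H_{0,v_0}+H_{0,v_i}-H_{0,v_j}-H_{0,v_k}), &
d_i&=\tfrac1{16}(H_{i,v_0}-H_{i,v_i}).
\end{align*}
\end{definition}

\begin{definition}\label{def:EDS}
Define polynomials of degrees $16$ and $24$ by
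\begin{align*}
E_i&=t_i^2-s_0s_i+s_i^2-2s_js_k+4d_j^2+4d_k^2,\\
D&=4s_2E_1+s_3E_2+2s_1E_3.
\end{align*}
Next let $G(x)=g_3x^3+g_2x^2+g_1x+g_0$, where
\[
g_3=12,\quad g_2=s_0-4s_1-6s_2-6s_3,\quad g_1=s_1s_2+s_1s_3+3s_2s_3,\quad g_0=-2t_1d_2d_3.
\]
Let $S$ be the product of the values of $G$ at the two roots of $x^2-s_1x+d_1^2$. Explicitly,
\begin{equation}\label{eq:S}
S=\sum_{0\le p\le q\le3}g_p\,g_q\,d_1^{2p}\,\pi_{q-p},
\end{equation}
where $\pi_0=1$, $\pi_1=s_1$, $\pi_2=s_1^2-2d_1^2$ and $\pi_3=s_1^3-3s_1d_1^2$. It has degree $48$.
\end{definition}

\subsection{The polynomial $P$}
A \emph{labelling} of $V$ is a linear identification of $V$ with the subsets of $\{1,\dots,5\}$ modulo complementation, under symmetric difference. Thus the elements of $V$ become the cuts of $K_5$, and the variables become $X_0$, five variables $X_a$, and ten variables $X_{ab}$. A labelling amounts to an ordered basis of $V$. So up to permuting $\{1,\dots,5\}$ there are $20160/120=168$ labellings.

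Given a labelling, we take
\begin{equation}\label{eq:cosets}
U=\{0,\,4,\,5,\,45\},\qquad C_i=\{i,\,i4,\,i5,\,jk\}.
\end{equation}
Write $E_{23}$ for the resulting polynomial $E_1$. Let $E_{14}$ and $E_{15}$ be its images under the permutations $(12)(34)$ and $(12)(35)$ of the labels. For an edge $ab$ of $K_5$ with complementary vertices $c,d,e$, define the monomials
\[
\mu_{ab}=X_{ab}X_cX_dX_e,\qquad \nu_{ab}=X_0X_{cd}X_{ce}X_{de}.
\]

\begin{definition}\label{def:P}
With $m=X_0^{13}X_1^4X_2^2X_3^2X_4X_5X_{14}^2X_{15}^2X_{45}$, we set
\[
P=S-64\,m\left(\frac{\mu_{15}\nu_{23}}{\mu_{14}}\,E_{14}
+2\,\frac{\nu_{14}\nu_{23}}{\mu_{15}}\,E_{15}
-4\,\frac{\nu_{14}\nu_{15}}{\mu_{23}}\,E_{23}\right).
\]
\end{definition}

This is a polynomial of degree $48$, because $\mu_{14}$ and $\mu_{15}$ divide $m$, and $\mu_{23}$ divides $m\nu_{14}$.

Let $\B$ consist of one polynomial $D$ for each of the $35$ subspaces $U$, with any numbering of the cosets, and one polynomial $P$ for each of the $168$ classes of labellings.

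\begin{theorem}\label{thm:main}
The set $\B$ is contained in $\I$. For a positive definite form $Q$ on $\Z^4$, the following are equivalent:
\begin{enumerate}
\item $Q$ is a tropical Jacobian.
\item $T(Q)\in\Trop(f)$ for every nonzero $f\in\I$.
\item $T(Q)\in\Trop(f)$ for every $f\in\B$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:K5}. We start with the first assertion, for which we use the Schottky--Jung relations.

\begin{theorem}[\cite{FR}]\label{thm:SJ}
Let $\tau$ be a period matrix of a compact Riemann surface of genus $g$. Then there are a symmetric matrix $\tau'$ of size $g-1$ with positive definite imaginary part, and a constant $\kappa\neq0$, such that for all $w,v\in\{0,1\}^{g-1}$,
\[
\theta[w,v](\tau')^2=\kappa\;\theta[(0,w),(0,v)](\tau)\;\theta[(0,w),(1,v)](\tau).
\]
\end{theorem}

\begin{proposition}\label{prop:ideal}
The polynomials $E_i$, $S$, $D$ and $P$ lie in $\I$.
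\end{proposition}
\begin{proof}
It is enough to treat $E_i$ and $S$. By $GL(V)$-invariance we may assume that $v_1$ is the first coordinate. Let $\tau$ be a period matrix, and put $p_{r,v}=\prod_{w\in C_r}\theta[w,v](\tau)$. By Riemann's formula (Lemma~\ref{lem:Riemann}) there are numbers $a_0,a_1,a_2,a_3,b$ with
\begin{equation}\label{eq:ab}
\begin{aligned}
p_{0,v_0}&=a_0+a_1+a_2+a_3, &\qquad p_{i,v_0}&=2(a_i+b),\\
p_{0,v_i}&=a_0+a_i-a_j-a_k, & p_{i,v_i}&=2(a_i-b).
\end{aligned}
\end{equation}
By \eqref{eq:addition}, $H_{r,v}$ takes the value $p_{r,v}^2$ at $\Theta(\tau)$. So at this point
\begin{equation}\label{eq:values}
s_0=a_0^2+a_1^2+a_2^2+a_3^2,\qquad t_i=a_0a_i+a_ja_k,\qquad s_i=a_i^2+b^2,\qquad d_i=a_ib.
\end{equation}

Now apply Lemma~\ref{lem:Riemann} to the matrix $\tau'$ of Theorem~\ref{thm:SJ} and the subspace $U\subset\ker v_1=(\Z/2)^3$. It gives a relation $q_1-q_2=q_3$ among three products of four theta constants of $\tau'$. By Theorem~\ref{thm:SJ} we have $q_l^2=\kappa^4r_l$, where
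\[
r_1=p_{0,v_0}p_{0,v_1},\qquad r_2=p_{0,v_2}p_{0,v_3},\qquad r_3=p_{1,v_0}p_{1,v_1}.
\]
Therefore
\[
(r_1-r_2)^2-2r_3(r_1+r_2)+r_3^2=0.
\]
This is Schottky's relation. From \eqref{eq:ab} we get
\[
r_1-r_2=4(a_0a_1-a_2a_3),\quad r_1+r_2=2(a_0^2+a_1^2-a_2^2-a_3^2),\quad r_3=4(a_1^2-b^2).
\]
Substituting and dividing by $16$, the relation becomes $J=0$, where
\begin{equation}\label{eq:J}
J=b^4+b^2(a_0^2-a_1^2-a_2^2-a_3^2)+a_1^2a_2^2+a_1^2a_3^2+a_2^2a_3^2-2a_0a_1a_2a_3
\end{equation}
is the Igusa quartic.

It remains to observe that, under \eqref{eq:values}, we have the polynomial identities
\[
E_i=-J,\qquad G(b^2)=b^2J.
\]
The first is a direct expansion. For the second, multiply \eqref{eq:J} by $b^2$ and substitute
\[
b^2a_0a_1a_2a_3=t_1d_2d_3-b^2a_2^2a_3^2,\qquad a_0^2=s_0-s_1-s_2-s_3+3b^2,\qquad a_i^2=s_i-b^2.
\]
Hence $E_i$ vanishes at $\Theta(\tau)$. Since $b^2$ is a root of $x^2-s_1x+d_1^2$, so does $S$.
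\end{proof}

\section{Tropical Jacobians satisfy the tropicalized equations}\label{sec:necessary}

In this section we prove that (1) implies (2) in Theorem~\ref{thm:main}. The point to check is that the leading terms of a theta series do not cancel. We use the following standard description of period matrices near a maximally degenerate stable curve.

\begin{proposition}[{\cite[Chapter III]{Fay}, \cite{HN}}]\label{prop:plumbing}
Let $\Gamma$ be a connected trivalent graph. Smooth the stable curve with rational components and dual graph $\Gamma$, using small parameters $q=(q_e)$ at the nodes. The resulting curves have period matrices which, as bilinear forms on $H_1(\Gamma,\Z)$, are
\[
\tau(y,y')=\frac1{2\pi\ii}\sum_e y_ey'_e\log q_e+R_q(y,y'),
\]
with $R_q$ holomorphic at $q=0$. If $\gamma$ and $\gamma'$ are cycles with no common vertex, then $R_0(\gamma,\gamma')$ is an integer.
\end{proposition}

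The last assertion reflects the fact that the limit of the differential attached to $\gamma$ is zero on every component through which $\gamma'$ passes. The integer comes from the choice of a lift of $\gamma'$.

\begin{proposition}\label{prop:necessary}
If $Q$ is a tropical Jacobian, then $T(Q)\in\Trop(f)$ for every nonzero $f\in\I$.
\end{proposition}
\begin{proof}
Every tropical Jacobian is a limit of Jacobians of trivalent graphs: remove leaves, suppress vertices of degree two, and expand the vertices of high degree using short edges. Since $T$ is continuous and $\Trop(f)$ is closed, we may assume that $Q$ comes from a trivalent graph $\Gamma$.

Take $q_e=\exp(-2\pi\lambda\ell_e)$ in Proposition~\ref{prop:plumbing}, so that $\tau=\ii\lambda Q+R_q$. As $\lambda\to\infty$,
\[
\Theta_w(\tau)=(\kappa_w+o(1))\,e^{-\pi\lambda T_w/2},\qquad
\kappa_w=\sum_y\exp\Big(\frac{\pi\ii}2R_0(y,y)\Big),
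\]
where $y$ runs over the shortest vectors in the class $w$.

Because $\Gamma$ is trivalent, the support of $w\in H_1(\Gamma,\Z/2)$ is a union of vertex-disjoint cycles $\gamma_1,\dots,\gamma_r$. The shortest vectors in the class are the $2^r$ sums $\pm\gamma_1\pm\dots\pm\gamma_r$. Each pair $a<b$ contributes the factor $\exp(\pm\pi\ii R_0(\gamma_a,\gamma_b))$ to a summand of $\kappa_w$, and this does not depend on the sign. So all the summands are equal, and $\kappa_w\neq0$.

If $\init(f)$ were a single term, that term would dominate all the others in $f(\Theta(\tau))$ for large $\lambda$. This is impossible, since $f(\Theta(\tau))=0$.
\end{proof}

\section{The polynomial $D$ excludes the non-matroidal forms}\label{sec:D4}

Let $L=\Z^4\cup(\Z+\frac12)^4$ be the dual of the root lattice $D_4$. Up to sign, the twelve roots fall into three orthogonal \emph{frames}
\[
F_1=\{e_1\pm e_2,\,e_3\pm e_4\},\quad F_2=\{e_1\pm e_3,\,e_2\pm e_4\},\quad F_3=\{e_1\pm e_4,\,e_2\pm e_3\}.
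\]
We consider forms on $L$ of the shape
\begin{equation}\label{eq:D4}
Q(y)=\sum_{\alpha\in F_1\cup F_2\cup F_3}c_\alpha(\alpha\cdot y)^2,\qquad c_\alpha\ge0.
\end{equation}
Let $m_r$ be the smallest of the $c_\alpha$ with $\alpha\in F_r$, and put $m_Q=m_1+m_2+m_3$.

We identify $V$ with $L/2L$, and let $U=D_4/2L$. The four roots in $F_r$ are congruent modulo $2L$, and these three classes are the nonzero elements of $U$. Each of the twelve classes outside $U$ contains exactly one pair $\pm y$ of unit vectors, and all its other vectors are longer.

\begin{theorem}\label{thm:D4}
Let $Q$ be as in \eqref{eq:D4}, with $m_Q>0$. For this $U$, and any numbering of its cosets, the initial form of $D$ at $T(Q)$ is a single term.
\end{theorem}
\begin{proof}
Each frame satisfies $\sum_{\alpha\in F_r}(\alpha\cdot y)^2=2|y|^2$. So $Q(y)$ is the sum of $2m_Q|y|^2$ and another form of the shape \eqref{eq:D4}. If $y$ is a unit vector, then $\alpha\cdot y\in\{0,\pm1\}$ for every root $\alpha$, so $y$ minimizes every $(\alpha\cdot y)^2$ on its class. It follows that each $w\notin U$ is strict, and
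\[
T_w=\sum_{\alpha\cdot w\text{ odd}}c_\alpha\qquad(w\notin U).
\]
Next let $y$ lie in the class of $F_r$. Then $\alpha\cdot y$ is odd for $\alpha\notin F_r$. For $\alpha\in F_r$ the numbers $\alpha\cdot y$ are even and not all zero. Hence
\[
T_w\ge\sum_{\alpha\cdot w\text{ odd}}c_\alpha+4m_r\qquad(w\text{ the class of }F_r).
\]
Each root is a nonzero functional on $U$, so it is odd on exactly two elements of each coset. Writing $M=2\sum_\alpha c_\alpha$, we conclude that
\[
\sum_{w\in C_i}T_w=M\quad(i=1,2,3),\qquad \sum_{w\in U}T_w\ge M+4m_Q>M.
\]

By Lemma~\ref{lem:h}, the polynomials $s_0$ and $t_i$ have weight greater than $M$. Also $H_{i,v_0}$ and $H_{i,v_i}$ have the same initial form, of weight $M$. So $d_i$ has weight greater than $M$, while $s_i$ has weight $M$ and initial form
\[
\sigma_i=4X_0^4\prod_{w\in C_i}X_w.
\]
Thus $\init(E_i)=\sigma_i^2-2\sigma_j\sigma_k$, and
\[
\init(D)=4\sigma_2(\sigma_1^2-2\sigma_2\sigma_3)+\sigma_3(\sigma_2^2-2\sigma_1\sigma_3)+2\sigma_1(\sigma_3^2-2\sigma_1\sigma_2)=-7\sigma_2^2\sigma_3.\qedhere
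\]
\end{proof}

\section{The polynomial $P$ excludes the cone of $K_5$}\label{sec:K5}

The \emph{cone of $K_5$} consists of the forms
\begin{equation}\label{eq:K5}
Q(y)=\sum_{1\le a<b\le5}c_{ab}(y_a-y_b)^2,\qquad c_{ab}\ge0,
\end{equation}
on the lattice $\Z^5/\Z(1,1,1,1,1)\cong\Z^4$. Reduction modulo $2$ gives a labelling of $V$. The indicator vector of a subset $w$ minimizes each summand on its class, so $T_w$ is the sum of the $c_{ab}$ over the edges crossing the cut $w$.

\begin{theorem}\label{thm:K5}
Let $Q$ be as in \eqref{eq:K5}, with all $c_{ab}>0$. Then at $T(Q)$ we have
\[
\init(P)=-4096\,X_0^8\,m\,\nu_{14}\nu_{15}\nu_{23}.
\]
\end{theorem}

Before giving the proof, we find the initial forms of the polynomials from which $P$ is built. We keep the hypothesis of Theorem~\ref{thm:K5} and use the cosets \eqref{eq:cosets}. Put $\epsilon_i=c_{jk}$, and let $M$ be twice the sum of the seven $c_{ab}$ whose edges are not in the triangle $123$.

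\begin{lemma}\label{lem:ten}
The polynomials of Definition~\ref{def:ten} have these initial forms and weights:
\begin{align*}
\init(s_0)&=8X_0^5X_4X_5X_{45}, & \wt(s_0)&=M,\\
\init(s_i)&=4X_0^4X_iX_{i4}X_{i5}X_{jk}, & \wt(s_i)&=M+4\epsilon_j+4\epsilon_k,\\
\init(t_i)&=4X_0^4X_iX_4X_5X_{jk}, & \wt(t_i)&=M+2\epsilon_j+2\epsilon_k,\\
\init(d_i)&=2X_0^3X_1X_2X_3X_{i4}X_{i5}, & \wt(d_i)&=M+2\epsilon_i+4\epsilon_j+4\epsilon_k.
\end{align*}
\end{lemma}
\begin{proof}
Write
\[
h_{w,v}=n_w\Big(1+\sum(-1)^{v(z)}\rho_{w,z}\Big),\qquad \rho_{w,z}=\frac{X_zX_{z+w}}{X_0X_w}.
\]
Here $n_0=X_0^2$ and $n_w=2X_0X_w$ for $w\ne0$, and the sum is over the sets $\{z,z+w\}$ other than $\{0,w\}$. Say that $\rho_{w,z}$ \emph{uses} an edge if that edge crosses $z$ and does not cross $w$. The weight of $\rho_{w,z}$ is twice the sum of the $c_{ab}$ over the edges it uses. Since $z\notin\{0,w\}$, the cut $z$ splits one of the sides of $w$, so at least one edge is used. Therefore $\init(H_{r,v})=\prod_{w\in C_r}n_w$, which gives the initial forms of $s_0$ and $s_i$.

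Expand $H_{r,v}/\prod n_w$ as a sum of products of factors $\rho_{w,z}$. Such a product has the sign $(-1)^{v(Z)}$, where $Z$ is the sum of its classes $z$.

The difference $H_{i,v_0}-H_{i,v_i}$ keeps, with coefficient $2$, the products for which $Z$ separates $j$ from $k$. No $w\in C_i$ separates $j$ from $k$, so some factor of such a product uses the edge $jk$. The weight is smallest when there is just one factor and it uses no other edge. This happens only when $\{j,k\}$ is a side of $w$ and the other side is not split, that is, for the factor $X_jX_k/(X_0X_{jk})$. Hence
\[
\init(d_i)=\frac2{16}\cdot16X_0^4X_iX_{i4}X_{i5}X_{jk}\cdot\frac{X_jX_k}{X_0X_{jk}}.
\]

The signed sum defining $t_i$ keeps, with coefficient $4$, the products with $Z\in C_i$. Then $Z$ separates $i$ from both $j$ and $k$. No $w\in U$ splits the triangle $123$, so both $ij$ and $ik$ are used. A factor which uses an edge of the triangle uses two of them. So the weight is smallest when there is just one factor, and it uses exactly $ij$ and $ik$. If a fourth vertex lay on the same side of $w$ as the triangle, then a further edge would be used. Thus $w=45$, and the factor is $X_iX_{jk}/(X_0X_{45})$. Hence
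\[
\init(t_i)=\frac48\cdot8X_0^5X_4X_5X_{45}\cdot\frac{X_iX_{jk}}{X_0X_{45}}.
\]

Finally, an edge outside the triangle crosses two of the four cuts in each coset. The edge $jk$ crosses all four cuts in $C_j$ and in $C_k$, and none in $C_0$ or $C_i$. This gives the weights of $s_0$ and $s_i$. The other weights follow by adding the weights of the two factors just found.
\end{proof}

\begin{lemma}\label{lem:E}
For $e\in\{14,15,23\}$, the monomials $\mu_e$ and $\nu_e$ have equal weight, and
\[
\init(E_e)=16X_0^8\,\mu_e(\mu_e-2\nu_e).
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $E_{23}=E_1$. By Lemma~\ref{lem:ten}, both $t_1^2$ and $s_0s_1$ have weight $2M+4\epsilon_2+4\epsilon_3$. Each of $s_1^2$, $s_2s_3$, $d_2^2$ and $d_3^2$ has larger weight. Moreover $\init(t_1^2)=16X_0^8\mu_{23}^2$ and $\init(s_0s_1)=32X_0^8\mu_{23}\nu_{23}$.
\end{proof}

\begin{lemma}\label{lem:S}
We have
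\[
\init(S)=1024\,X_0^8\,m\,(\mu_{14}\mu_{15}\nu_{23}-4\nu_{14}\nu_{15}\mu_{23}).
\]
\end{lemma}
\begin{proof}
The polynomial $S$ is homogeneous of degree six in the $s$, $t$ and $d$. So in comparing its summands we may set $M=0$ in Lemma~\ref{lem:ten}. Put
\[
\beta=4(\epsilon_1+\epsilon_2+\epsilon_3),\qquad \gamma=4(\epsilon_2+\epsilon_3),
\]
so that $0<\gamma<\beta$. Then $\wt(s_1)=\gamma$ and $\wt(d_1^2)=\beta+\gamma>2\gamma$. Hence $\pi_r$ has weight $r\gamma$ and the same initial form as $s_1^r$. We also have $\init(g_2)=\init(s_0)$, and
\[
\wt(g_0)=2\beta,\qquad \wt(g_1)>\beta,\qquad \wt(g_2)=\wt(g_3)=0.
\]

The summand of \eqref{eq:S} indexed by $(p,q)$ has weight
\[
\big(\wt(g_p)+p\beta\big)+\big(\wt(g_q)+q\gamma\big).
\]
The first bracket is at least $2\beta$, with equality exactly for $p=0$ and $p=2$. The second is at least $2\gamma$, with equality exactly for $q=2$. So the summands of smallest weight are $g_2^2d_1^4$ and $g_0g_2\pi_2$, and
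\[
\init(S)=\init(s_0)\big(\init(s_0d_1^4)-2\init(s_1^2t_1d_2d_3)\big).
\]
By Lemma~\ref{lem:ten},
\begin{align*}
\init(s_0d_1^4)&=128\,X_0^{17}X_1^4X_2^4X_3^4X_4X_5X_{14}^4X_{15}^4X_{45},\\
2\init(s_1^2t_1d_2d_3)&=512\,X_0^{18}X_1^5X_2^2X_3^2X_4X_5X_{14}^2X_{15}^2X_{23}^3X_{24}X_{25}X_{34}X_{35}.
\end{align*}
On the other hand,
\begin{align*}
\mu_{14}\mu_{15}\nu_{23}&=X_0X_2^2X_3^2X_4X_5X_{14}^2X_{15}^2X_{45},\\
\nu_{14}\nu_{15}\mu_{23}&=X_0^2X_1X_4X_5X_{23}^3X_{24}X_{25}X_{34}X_{35}.
\end{align*}
So the difference in parentheses equals
\[
128\,X_0^{16}X_1^4X_2^2X_3^2X_{14}^2X_{15}^2\,(\mu_{14}\mu_{15}\nu_{23}-4\nu_{14}\nu_{15}\mu_{23}).
\]
Multiplying by $\init(s_0)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K5}]
Since $\mu_e$ and $\nu_e$ have equal weight, the four summands in Definition~\ref{def:P} all have the weight of $X_0^8m\nu_{14}\nu_{15}\nu_{23}$. By Lemmas~\ref{lem:E} and~\ref{lem:S}, their initial forms add up to $1024X_0^8m$ times
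\begin{multline*}
\mu_{14}\mu_{15}\nu_{23}-4\nu_{14}\nu_{15}\mu_{23}
-\mu_{15}\nu_{23}(\mu_{14}-2\nu_{14})\\
-2\nu_{14}\nu_{23}(\mu_{15}-2\nu_{15})
+4\nu_{14}\nu_{15}(\mu_{23}-2\nu_{23}).
\end{multline*}
This expression equals $-4\nu_{14}\nu_{15}\nu_{23}$. As it is nonzero, it gives the initial form of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\B\subset\I$ by Proposition~\ref{prop:ideal}, so (2) implies (3). By Proposition~\ref{prop:necessary}, (1) implies (2).

Suppose that (1) fails. By Lemma~\ref{lem:reduction}, after an identification of lattices, $Q$ satisfies the hypothesis of Theorem~\ref{thm:D4} or that of Theorem~\ref{thm:K5}. In the first case, the polynomial $D\in\B$ attached to the subspace $D_4/2L$ has a single term as its initial form. In the second case, permuting $\{1,\dots,5\}$ preserves the hypothesis, so we may assume that the labelling is one of those chosen for $\B$. The corresponding $P$ then has a single term as its initial form. In both cases (3) fails.
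\end{proof}

\begin{remark}
Let $\omega_e=\mu_e/\nu_e$. The initial forms in Lemma~\ref{lem:E} say that $\omega_{14}=\omega_{15}=\omega_{23}=2$, and the one in Lemma~\ref{lem:S} says that $\omega_{14}\omega_{15}/\omega_{23}=4$. Each of these conditions is consistent with the weights, which is why the four equations must be combined before they are tropicalized.
\end{remark}

\begin{example}\label{ex:why}
The constants can be read as counts of lattice vectors. Let $Q$ be as in \eqref{eq:K5}, take $\tau=\ii\lambda Q$, and let $\lambda\to\infty$. The leading coefficient of $\Theta_w$, and of $\theta[w,0]$, is the number of shortest vectors in the class $w$.

If all $c_{ab}>0$, this number is $2$ for every $w\neq0$. The five quantities $a_0,a_1,a_2,a_3,b$ of \eqref{eq:ab} then all have leading coefficient $8$. The dominant part of the quartic \eqref{eq:J} is
\[
a_0\,(a_0b^2-2a_1a_2a_3),
\]
and its two terms have the same order of magnitude. They fail to cancel because $8\cdot8^2\neq2\cdot8^3$.

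Now set $c_{45}=0$. The graph $K_5$ minus an edge is planar, and $Q$ becomes the Jacobian of its dual, the triangular prism. The class $45$ now has four shortest vectors, because it is represented by the two disjoint triangles of the prism. So the leading coefficient of $a_0$ becomes $16$, while the other four are unchanged. Since $16\cdot8^2=2\cdot8^3$, the obstruction disappears.
\end{example}

\section{Appendix. Riemann's formula and forms in four variables}\label{app}

Here we prove two classical facts, in the forms used above. The first is a case of Riemann's theta formula, with its usual proof \cite[Chapter II, \S6]{Mum}.

\begin{lemma}\label{lem:Riemann}
Let $\tau$ have size $g$, and let $U\subset(\Z/2)^g$ be a two-dimensional subspace. There are numbers $A(C,C')$, indexed by pairs of cosets of $U$, such that
\[
A(C,C')=A(C',C)=A(C,C+C'),
\]
and, for every $v$ vanishing on $U$,
\[
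\prod_{w\in C}\theta[w,v](\tau)=\sum_{C'}(-1)^{v(C')}A(C,C').
\]
In particular, \eqref{eq:ab} holds when $g=4$. When $g=3$, and $v$ is the nonzero functional vanishing on $U$,
\[
\prod_{w\in U}\theta[w,0]-\prod_{w\in U}\theta[w,v]=\prod_{w\notin U}\theta[w,0].
\]
\end{lemma}
\begin{proof}
Let $u,u'$ be a basis of $U$. Let $\Lambda$ be the set of quadruples $(y_1,y_2,y_3,y_4)$ in $\Z^g$ with
\[
y_1+y_2\equiv y_3+y_4\equiv u,\qquad y_1+y_3\equiv y_2+y_4\equiv u'\pmod 2.
\]
Define
\[
A(C,C')=\frac14\sum\exp\Big(\frac{\pi\ii}4\sum_{r=1}^4y_r^T\tau y_r\Big),
\]
where the outer sum is over the elements of $\Lambda$ with $y_1\in C$ and $\frac12\sum y_r\in C'$ modulo $2$. Multiplying out the four theta series gives the stated formula. The factor $\frac14$ accounts for the four possible classes of $y_1$.

The orthogonal involution
\[
y\mapsto\tfrac12(y_1+y_2+y_3+y_4,\ y_1+y_2-y_3-y_4,\ y_1-y_2+y_3-y_4,\ y_1-y_2-y_3+y_4)
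\]
preserves $\Lambda$ and exchanges $y_1$ with $\frac12\sum y_r$. So $A(C,C')=A(C',C)$. Changing the sign of $y_1$ shows that $A(C,C')=A(C,C+C')$.

For $g=4$, put $a_r=A(C_0,C_r)$ and $b=A(C_1,C_2)$. The symmetries give $A(C_i,C_0)=A(C_i,C_i)=a_i$ and $A(C_i,C_j)=b$, which is \eqref{eq:ab}. For $g=3$ there is one nonzero coset $C$, and both sides of the last identity equal $2A(U,C)$.
\end{proof}

The second fact comes from reduction theory. By Voronoi \cite{Vor}, every positive definite form is equivalent under $GL_g(\Z)$ to a nonnegative combination of the squares of the minimal vectors of a perfect form. By Korkine and Zolotareff \cite{KZ}, the perfect forms in four variables are $A_4$ and $D_4$. So every positive definite form on $\Z^4$ is equivalent to one of the shape \eqref{eq:K5} or \eqref{eq:D4}.

A spanning set of vectors in a lattice is \emph{unimodular} if every linearly independent subset of full size generates the lattice. Its matroid is then regular. If a unimodular set of linear forms $\alpha$ has a cographic matroid, then every positive combination of the $\alpha^2$ is a tropical Jacobian \cite{BMV}. By Tutte's theorem, a regular matroid is cographic if and only if it has no minor $M(K_5)$ or $M(K_{3,3})$; see \cite{Oxley}.

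\begin{lemma}\label{lem:reduction}
Let $Q$ be a positive definite form on $\Z^4$ which is not a tropical Jacobian. Then $Q$ is equivalent either to a form \eqref{eq:D4} with $m_Q>0$, or to a form \eqref{eq:K5} with all $c_{ab}>0$.
\end{lemma}
\begin{proof}
The matroid $M(K_5)$ has ten elements, and $M(K_{3,3})$ has rank five. So every regular matroid of rank four with at most nine elements is cographic. It is therefore enough to show that, in the two remaining cases, the roots with positive coefficient form a unimodular set with at most nine elements. They span, because $Q$ is definite.

For \eqref{eq:K5} with some $c_{ab}=0$ this is clear, since the roots of $A_4$ are unimodular. For \eqref{eq:D4} with $m_Q=0$, a root is missing from each frame, so at most nine remain. Four independent roots which generate a sublattice of index $n$ in $D_4$ have Gram determinant $4n^2$. By Hadamard's inequality this is at most $16$, with equality only when the roots form a frame. No complete frame remains, so $n=1$.
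\end{proof}

\end{document}
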